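\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{comm}[theorem]{Comment}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\As}{\mathscr A}
\newcommand{\Ms}{\mathscr M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} \emph{#2}.}
\newcommand{\idea}[1]{\smallskip\noindent\underline{\emph{#1}}}

\title{A short proof of stable collapse for the 2D Keller-Segel system}
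\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collot, Ghoul, Masmoudi and Nguyen proved that the planar parabolic-elliptic
Keller-Segel system has an open set of data, with no symmetry or sign condition,
whose solutions concentrate a stationary state in finite time $T$ at the scale
$2e^{-\frac{2+\gamma}2}\sqrt{T-t}\,e^{-\sqrt{|\ln(T-t)|/2}}$.
We give a short and self-contained proof of their theorem. It needs no spectral
analysis in self-similar variables, no refined approximate solution and no
orthogonality conditions. The radial part of the solution is controlled by the
maximum principle and the nonradial part by a Liouville theorem. The law for the
scale follows from an exact identity for a Gaussian moment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Keller-Segel system}
We study the equation
\begin{equation}\label{KS}
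\pa_tu=\Delta u-\nabla\cdot(u\nabla\Phi_u),\qquad
\Phi_u=-\frac1{2\pi}\ln|\cdot|*u,\qquad x\in\R^2 .
\end{equation}
It models cells that diffuse and are attracted by a chemical which they emit
\cite{KS,JL}. As usual, $\nabla\Phi_u$ means the convolution of $u$ with
$-x/(2\pi|x|^2)$. The mass $\int u$ is conserved and scale invariant. Its
critical value $8\pi$ is the mass of the stationary states
\[
U_\lambda(x)=\frac1{\lambda^2}U\Big(\frac x\lambda\Big),\qquad
U(x)=\frac8{(1+|x|^2)^2}.
\]
Positive localised solutions spread if their mass is below $8\pi$ \cite{BDP},
concentrate in infinite time if it equals $8\pi$ \cite{BCM,DPDMW,BC1}, and blow
up in finite time otherwise.

Finite time collapse of $U$ was first described by Herrero and Vel\'azquez
\cite{HV}, see also \cite{V}. Rapha\"el and Schweyer \cite{RS} proved its radial
stability. Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN} then obtained the sharp
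law and nonradial stability, using the spectral theory they developed in
\cite{CGMNs}. Mizoguchi \cite{Mi} extended the law to all positive radial blowup
solutions by comparison with known examples. Buseghin, D\'avila, del Pino and
Musso \cite{BDPM} constructed, by gluing, solutions that follow it at several
points. We refer to \cite{CGMNc} for another mechanism, to \cite{CS} for recent
work on generic singularities, and to \cite{BC2} for a survey.

\subsection{Statement of the result}
We reprove the main theorem of \cite{CGMN}, Theorem 1.1 there, with an explicit
set of data. Let $\gamma$ be the Euler constant and $\Ec$ the space with norm
\[
\|u\|_\Ec^2=\sum_{k=0}^2\int_{\R^2}\jb x^{\frac32+2k}|\nabla^ku|^2 .
\]

\begin{theorem}[Stable blowup solutions]\label{main}
Let $\delta>0$ be small enough, and define $\mu>0$ by
$\mu^2\ln(1+\mu^{-2})=20\delta$. There is $\eta>0$ such that for every $u_0$ in
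\[
\Oc=\Big\{u_0\in\Ec\cap L^1(\R^2):\
\sup_x\jb x^{\frac32}\,|u_0-(1+\delta)U_\mu|<\eta\Big\}
\]
the solution of \eqref{KS} blows up at a finite time $T=T(u_0)$ and can be written
\[
u(t,x)=\frac1{\lambda^2(t)}(U+\tilde u)\Big(t,\frac{x-x^*(t)}{\lambda(t)}\Big),
\]
with the following properties.
\begin{itemize}
\item \emph{(Law for the scale)} As $t\uparrow T$,
\begin{equation}\label{law}
\lambda(t)=2e^{-\frac{2+\gamma}2}\sqrt{T-t}\;
e^{-\sqrt{\frac{|\ln(T-t)|}2}}\,(1+o(1)).
\end{equation}
\item \emph{(Blowup point)} $x^*(t)$ has a limit $X(u_0)$ as $t\uparrow T$.
\item \emph{(Profile)}
$\int_{\R^2}\big(\tilde u^2+\jb y^2|\nabla\tilde u|^2\big)dy\to0$ as $t\uparrow T$.
\item \emph{(Stability)} $\Oc$ is a nonempty open subset of $\Ec\cap L^1$ for the
norm $\|\cdot\|_\Ec$.
\item \emph{(Continuity)} The map $(T,X)$ is continuous on $\Oc$ for the norm
$\|\cdot\|_\Ec$.
\end{itemize}
\end{theorem}

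\begin{remark}
The set $\Oc$ contains nonradial and sign-changing data. It contains data of any
mass, since $\jb x^{-3/2}$ is not integrable. The unstable rates, whose
construction is sketched in the last section of \cite{CGMN}, are not treated here.
\end{remark}

\begin{comm}[What is simplified]
The only other proof of the full statement that we know is the original one. It
expands the eigenpairs of a singularly perturbed operator, builds an approximate
solution on many eigenfunctions, and propagates eight norms of the remainder
together with the law itself. The existence proof of \cite{BDPM} needs a corrected
ansatz and several inner linear theories. Here the bootstrap consists of rough
pointwise bounds that involve neither $T$ nor the law, which is derived
afterwards. We use no result of these papers. The only outside tools are the
maximum principle and the textbook facts recalled in Appendix \ref{app}.
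\end{comm}

\begin{comm}[Origin of the ingredients]
The function $F$ below is the integrated stationary equation. Moreover $F/r^3$ is
an auxiliary function of Friedman-McLeod type \cite{FM}, like the one used by
Souplet and Winkler \cite{SW} in higher dimensions. Gaussian moments give blowup
criteria in Biler and Zienkiewicz \cite{BZ}. A nonlocal equation for the scale,
related to Lemma \ref{nonlocal}, appears in \cite{BDPM}, following \cite{DPW}.
Deducing weighted bounds from barriers, compactness and a Liouville theorem is a
familiar step in gluing methods \cite{DPW,DPDMW}. Lemma \ref{coer} is known
\cite{RS,DPDMW}. Local moments control the parameters over parabolic times in
\cite{BC1}, and the envelopes of Section \ref{sec:law} imitate those of Tao \cite{T}.
\end{comm}

\noindent\textbf{Notations.}
We write $r=|x|$ and $\jb r=\sqrt{1+r^2}$. The mean of $f$ over circles centred at
$0$ is $\bar f$, and $f^\perp=f-\bar f$. Constants in $\lesssim$, $O(\cdot)$ and
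$C$ do not depend on $\delta$ or $u_0$ unless we say so, and $A\sim B$ means
$A\lesssim B\lesssim A$. The space $\Cc_a$ consists of the continuous functions
with $\|f\|_a=\sup\jb x^a|f|<\infty$. We set
\[
Q_\lambda(r)=\frac{4r^2}{\lambda^2+r^2},\quad Q=Q_1,\quad
V_f=\nabla\Phi_f-\nabla\Phi_f(0),\quad
\psi(r)=\frac1{\sqrt r\,(1+r)},\quad \kappa=\frac1{|\ln\delta|}.
\]
Note that $\mu^2\sim\kappa\delta$.

\subsection{Strategy of the proof}
We centre the solution at a point $x^*(t)$ transported by $\nabla\Phi_u$. Let
$2\pi m(t,r)$ be the mass in the disc of radius $r$ around this point.

\idea{The radial part:} The quantity $F=r\pa_rm-2m+m^2/2$ vanishes when
$m=Q_\lambda$, for every $\lambda$. Conversely, if $F$ is small and $m$ exceeds
$2$ somewhere, then $m$ is close to some $Q_\lambda$. For radial solutions $F$
solves a drift-diffusion equation with no potential, so it stays small. Roughly
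speaking, $F$ is a temperature outside a disc of radius $\lambda$ kept at zero
degrees, as in the melting problem of \cite{HR}.

\idea{The nonradial part:} Away from the core, the drift created by the mass
$8\pi$ makes $r^{-1/2}$ a strict supersolution. In the core, a Liouville theorem
prevents growth. The nonradial part thus stays below $\delta r^{-1/2}$, which is
negligible compared with the critical size $r^{-2}$. These two facts close the
bootstrap.

\idea{The law:} Let $\tau=-\ln(T-t)$ and $b=\lambda^2/(T-t)$, and let $B/2$ be a
Gaussian average of $m-4$ at distance $\sqrt{T-t}$. Two barriers show that $B$
controls $m-Q_\lambda$. The exact identity \eqref{Gid} then gives both
\[
B_\tau\approx-2b\qquad\text{and}\qquad B\approx2b\Big(\ln\frac4b-\gamma-1\Big),
\]
and integrating this system yields \eqref{law}.

\smallskip
Section \ref{sec:lin} contains the Liouville theorem. The bootstrap is set up in
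Section \ref{sec:stable} and closed in Section \ref{sec:control}. Section
\ref{sec:law} derives the law and concludes.

\section{Linear analysis around the stationary state}\label{sec:lin}

In this section the space variable is $y$ and $r=|y|$. Let $\Ms f=f/U-\Phi_f$.
Since $\ln U-\Phi_U$ is constant, $\Ms\pa_iU=0$.

\begin{lemma}[Coercivity of $\Ms$]\label{coer}
Let $f\in\Cc_4$ with $\bar f=0$. Let $f^\circ=f-c\cdot\nabla U$, with $c\in\R^2$,
be orthogonal to $\pa_1U$ and $\pa_2U$ in $L^2(dy/U)$. Then
$\int f\Ms f\ge\frac23\int|f^\circ|^2/U$.
\end{lemma}

\begin{proof}
Stereographic projection identifies $(\R^2,\frac U2|dy|^2)$ with the unit sphere
minus a point. The function $\Phi_f$ is bounded by \eqref{P2}. It solves
$-\Delta_{S^2}\Phi_f=2f/U$ away from that point, hence on the whole sphere. Both
$\Phi_f$ and $f/U$ have zero mean. Expanding $f/U=\sum_{l\ge1}f_l$ in spherical
harmonics gives
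\[
\int f\Ms f=\sum_{l\ge1}\Big(1-\frac2{l(l+1)}\Big)\int Uf_l^2 .
\]
As $\bar f_1=0$, the function $f_1$ is a combination of the
$y_i/(1+r^2)=-\pa_iU/(4U)$.
\end{proof}

\begin{proposition}[Liouville theorem]\label{liouville}
Let $q\in W^{2,1}_{3,\rm loc}((-\infty,0]\times\R^2)$ satisfy $\bar q=0$,
$|q|\le r^{-1/2}$ and
\begin{equation}\label{lin}
\pa_tq=\Delta q+\frac Qr\pa_rq+2Uq-\nabla U\cdot V_q,
\end{equation}
where $V_q$ is defined as in \eqref{P1}. Then $q=0$.
\end{proposition}

\begin{proof}
\step1{Decay} By \eqref{P1} and Lemma \ref{interior} with $p=3$, the function $q$
is bounded, and the last two terms of \eqref{lin} are $O(\jb r^{-9/2})$. Fix
$t_0<0$ and let $P=\pa_t-\Delta-\frac Qr\pa_r$. For $r\ge2$ and $t\ge t_0$ we have
$Q\ge3$, so
\[
Pr^{-\frac52}=\tfrac52\big(Q-\tfrac52\big)r^{-\frac92}\ge r^{-\frac92},\qquad
P(r^2+t-t_0)^{-\frac14}\ge\tfrac12(Q-1)(r^2+t-t_0)^{-\frac54}\ge0 .
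\]
By comparison, $|q|\le Cr^{-5/2}+(r^2+t-t_0)^{-1/4}$ there. Let $t_0\to-\infty$.
Next apply \eqref{grad} on cylinders of radius $\jb r/2$, first to $q$ and then to
$\pa_iq$. In the second application use
$\pa_iV_q=\nabla\Phi_{\pa_iq}=O(\jb r^{-1})$, from \eqref{P2}. We find that $q$ is
a classical solution and that, uniformly in time,
\[
|\nabla^kq|\lesssim\jb r^{-\frac52-k}\quad(k=0,1,2),\qquad
|\pa_tq|\lesssim\jb r^{-\frac92}.
\]

\step2{The dissipation vanishes} Let $h=\Ms q$ and $f=\nabla\cdot(U\nabla h)$.
Equation \eqref{lin} reads
\begin{equation}\label{lin2}
\pa_tq=f+\nabla\Phi_q(0)\cdot\nabla U .
\end{equation}
Hence $|f|\lesssim\jb r^{-9/2}$, and $\pa_th=\Ms f$ is bounded. Also
$|h|+\jb r|\nabla h|\lesssim\jb r^{3/2}$. These bounds justify the integrations by
parts in
\[
D(t):=\int U|\nabla h|^2=-\int fh,\qquad
D(t')-D(t)=-\int\big(f(t')+f(t)\big)\big(h(t')-h(t)\big).
\]
Let $A^2=\int|f^\circ|^2/U$. The second identity and Lemma \ref{coer} give
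$D'=-2\int f\Ms f\le-A^2$. Since $\int h\,\pa_iU=\int q\,\Ms\pa_iU=0$ and
$|f^\circ|\lesssim\jb r^{-9/2}$, we have for every $\varrho>0$
\[
D=-\int f^\circ h\le A\Big(\int_{r<\varrho}Uh^2\Big)^{\frac12}
+C\int_{r>\varrho}\jb r^{-3}\lesssim A\varrho^{\frac12}+\varrho^{-1}.
\]
Optimising in $\varrho$ gives $D^3\lesssim A^2\le-D'$. If $D(t_1)>0$, then
$(D^{-2})'\gtrsim1$ on $(-\infty,t_1]$, which is impossible for a positive
function. So $D=0$.

\step3{Conclusion} Now $h$ is constant in space and $\bar h=0$, so $h=0$ and
$q=U\Phi_q\in\Cc_4$. Lemma \ref{coer} gives $q=c(t)\cdot\nabla U$. Since
$\nabla^2\Phi_U(0)=-4\,\mathrm{Id}$, equation \eqref{lin2} becomes $c'=-4c$. As
$c$ is bounded on $(-\infty,0]$, it vanishes.
\end{proof}

\section{Stable blowup dynamics}\label{sec:stable}

\subsection{Moving frame and partial mass}
Let $u$ be the solution given by Lemma \ref{cauchy}. Define
\begin{equation}\label{frame}
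\dot x^*=\nabla\Phi_u(t,x^*),\qquad x^*(0)=0,\qquad w(t,x)=u(t,x+x^*(t)),
\end{equation}
and
\[
\e=w^\perp,\qquad m=\int_0^r\bar w\,r'dr',\qquad n=m-4,\qquad
F=r\pa_rm-2m+\frac{m^2}2=r\pa_rn+2n+\frac{n^2}2 .
\]
Since $\nabla\Phi_{\bar w}=-mx/r^2$, we have $\dot x^*=\nabla\Phi_\e(0)$ and
\begin{align}
\pa_tw&=\Delta w+\frac mr\pa_rw-V_\e\cdot\nabla w+w^2,\label{eqw}\\
\pa_t\e&=\Delta\e+\frac mr\pa_r\e+g,\qquad
g=\big[(w+\bar w)\e-V_\e\cdot\nabla w\big]^\perp.\label{eqe}
\end{align}
The flux of $V_\e$ through circles centred at $0$ vanishes. Integrating
\eqref{eqw} over discs therefore gives
\begin{equation}\label{eqm}
\pa_tm=\pa_r^2m+\frac{m-1}r\pa_rm+N=\frac{\pa_rF}r+N,\qquad
N=-\overline{\e\,x\cdot V_\e},
\end{equation}
and the divergence theorem gives $\pa_rN=r\,\overline{\e^2-V_\e\cdot\nabla\e}$.
Let $\As=\pa_r^2+\frac{m-3}r\pa_r$. From \eqref{eqm} and
$\pa_tF=(r\pa_r+m-2)\pa_tm$ we get
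\begin{equation}\label{eqF}
(\pa_t-\As)F=(r\pa_r+m-2)N,\qquad(\pa_t-\As)m=2\bar w+N .
\end{equation}
The maximum principle holds for $\pa_t-\As$ among functions that are continuous up
to $r=0$ and are $o(r)$ at infinity. Indeed, the singular drift is only evaluated
at interior extrema, and $\As\jb r=\jb r^{-3}+(m-3)\jb r^{-1}$ is bounded. By Lemma
\ref{cauchy}, $F$ is such a function, and $F(t,0)=0$.

\begin{lemma}[$F$ controls the distance to the stationary states]\label{ode}
Assume that at some time $|F|\le1$ on $[0,r_1]$ and $m(r_1)>2$. Then $m-2$ has a
unique zero $\lambda\in(0,r_1)$, and this zero is simple. For $0<r\le r_1$,
\[
|m-Q_\lambda|(r)\le S,\qquad r^2|\bar w-U_\lambda|(r)\le4S,
\]
where $S$ is the supremum of $|F|$ between $\lambda$ and $r$. If $F\ge0$, then
$m\le Q_\lambda$ on $[0,\lambda]$.
\end{lemma}

\begin{proof}
Where $m=2$ we have $r\pa_rm=2+F>0$, which gives the first claim. The difference
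$z=m-Q_\lambda$ solves
\[
r\pa_rz=\Big(2-\frac{m+Q_\lambda}2\Big)z+F,\qquad z(\lambda)=0 .
\]
The function $p=r/(\lambda^2+r^2)$ satisfies $rp'/p=1-Q_\lambda/2$. Hence
\[
z(r)=p(r)\int_\lambda^r\exp\Big(\int_{r'}^r\frac{2-m(\varrho)}{2\varrho}\,d\varrho\Big)
\frac{F(r')}{r'p(r')}\,dr' .
\]
This gives the last claim. The exponential is at most $1$ on both sides of
$\lambda$, so $|z|\le Sp(r)|r-\lambda^2/r|\le S$. The equation then bounds
$r\pa_rz=r^2(\bar w-U_\lambda)$.
\end{proof}

From now on $\lambda(t)$ is defined by $m(t,\lambda(t))=2$.

\subsection{Two moment identities}
Let $I(t,\varrho)=\int_0^\varrho(4-m)\,r\,dr$. By \eqref{eqm},
\begin{equation}\label{Iid}
\pa_tI=-F(t,\varrho)-\int_0^\varrho Nr\,dr .
\end{equation}
For $s>0$ let
\[
G(t,s)=\int_0^\infty n\,e^{-\frac{r^2}{4s}}r\,dr,\qquad
R(t,s)=\int_0^\infty\Big(\frac{n^2}{4s}+N\Big)e^{-\frac{r^2}{4s}}r\,dr .
\]
Using \eqref{eqm} and $rF=\pa_r(r^2n)+rn^2/2$, two integrations by parts give
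\begin{equation}\label{Gid}
(\pa_t-\pa_s)G=R .
\end{equation}
For the stationary states we have, with $H(a)=a\ln(1+1/a)$,
\begin{align}
\int_0^\varrho(4-Q_\lambda)\,r\,dr&=2\varrho^2H(\lambda^2/\varrho^2),\label{IQ}\\
\int_0^\infty(4-Q_\lambda)e^{-\frac{r^2}{4s}}r\,dr
&=2\lambda^2\Big(\ln\frac{4s}{\lambda^2}-\gamma+O\Big(\frac\lambda{\sqrt s}\Big)\Big)
\qquad(\lambda^2\le s).\label{GQ}
\end{align}
The second formula follows from the expansion
$\int_0^\infty e^{-a\xi}(1+\xi)^{-1}d\xi=-\ln a-\gamma+O(a|\ln a|)$ of the
exponential integral as $a\to0$.

\subsection{The reference solution}

\begin{lemma}\label{ref}
The solution with datum $(1+\delta)U_\mu$ has $T>2$. On $[0,2]$ it satisfies
\[
0\le F\le9\delta,\qquad\lambda^2\sim\kappa\delta,\qquad0\le w\le8\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
This solution is radial and positive, so $w=u$, $N=0$, and $m$ increases from $0$
to $4(1+\delta)$. Initially $F=\frac12\delta(1+\delta)Q_\mu^2$. Thus
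$0\le F\le9\delta$ by \eqref{eqF}, and Lemma \ref{ode} applies for all $r$.

The function $J=F-m^2/2=r\pa_rm-2m$ is initially nonpositive, and
$(\pa_t-\As)J=wJ$ by \eqref{eqF}. So $J\le0$. This means that $m/r^2$ is
nonincreasing and $w\le2m/r^2$. Since $m\le Q_\lambda$ near $0$, we get
$w\le8\lambda^{-2}$.

By \eqref{IQ}, $I(0,1)=40\delta(1+\delta)-2\delta$. By \eqref{Iid},
$20\delta\le I(t,1)\le39\delta$ for $t<\min(T,2)$. As
$|I(t,1)-2H(\lambda^2)|\le9\delta/2$, we get $7\delta\le H(\lambda^2)\le22\delta$,
so $\lambda^2\sim\kappa\delta$. In particular $u$ stays bounded in
$L^1\cap L^\infty$ on this interval, and $T>2$ by Lemma \ref{cauchy}.
\end{proof}

\subsection{Bootstrap regime}

\begin{definition}[Bootstrap]
A solution is \emph{trapped} on an interval if at each time of this interval
\begin{gather}
m(t,1)\ge3,\qquad|F|\le\sqrt\delta\quad\text{for }r\le1,\label{B1}\\
|w|\le9\lambda^{-2}\quad\text{for }r\le\lambda,\qquad
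|w|\le r^{-3/2}\quad\text{for }r\ge1,\label{B2}\\
|\e|\le\delta\psi .\label{B3}
\end{gather}
Here $\lambda\in(0,1)$ is provided by \eqref{B1} and Lemma \ref{ode}.
\end{definition}

All these quantities, including $\lambda$, depend continuously on
$w(t)\in\Cc_{3/2}$. By Lemmas \ref{ode} and \ref{ref}, the reference solution
satisfies the inequalities on $[0,1]$ with room to spare. Using Lemma
\ref{cauchy}, we now fix $\eta\le\delta^2$ so small that for all $u_0\in\Oc$ we
have $T>2$, the solution is trapped on $[0,1]$, and
\begin{equation}\label{init}
\lambda^2\le\delta,\qquad|F|\le10\delta\jb r,\qquad|\e|\le\delta^2\psi
\qquad\text{for }0\le t\le1 .
\end{equation}
Since $\eta\le\delta^2$, we also have $F(0,1)\ge7\delta$ and
\begin{equation}\label{data}
n(0,r)=4\delta-(1+\delta)(4-Q_\mu)+O(\delta^2\sqrt r),\qquad
|u_0|\lesssim\kappa\delta\,(r^{-4}+r^{-3/2}).
\end{equation}

\begin{proposition}[Solutions stay trapped and blow up]\label{trap}
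For $\delta$ small and $u_0\in\Oc$ we have $2<T\le6$, and the solution is trapped
on $[0,T)$. Moreover
\begin{gather}
|F|\lesssim\delta\jb r,\qquad\lambda^2\lesssim\delta(T-t),\label{T1}\\
|m-Q_\lambda|+r^2|w-U_\lambda|\lesssim\delta\jb r^{1/2},\label{T2}\\
\lambda^2|w-U_\lambda|\lesssim\delta^{1/3}\qquad\text{for }t\ge1 .\label{T3}
\end{gather}
\end{proposition}

The proof is completed in Subsection \ref{sec:prooftrap}.

\subsection{Properties of the bootstrap regime}
Set
\[
\rho=\min(\lambda+r,1),\qquad
\Theta=\lambda^2\rho^{-4}+\sqrt\delta\,\rho^{-2}+1\lesssim\rho^{-2}.
\]

\begin{lemma}[A priori bounds]\label{apriori}
Let $u_0\in\Oc$, and let the solution be trapped on $[0,t_1]$ with
$1\le t_1<\min(T,6)$. Let $\theta\in[\delta,\sqrt\delta]$ be a bound for $|F|$ on
$[0,t_1]\times[0,1]$. Then on $[0,t_1]$:
\begin{gather}
|m-Q_\lambda|+r^2|w-U_\lambda|\lesssim\theta\qquad(r\le1),\label{A1}\\
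|m|\lesssim\jb r^{1/2},\qquad|\dot x^*|+|V_\e|\lesssim\delta,\qquad
|N|\lesssim\delta^2,\label{A2}\\
|\lambda^2(t')-\lambda^2(t)|\lesssim\theta\big(\lambda^2(t)+|t'-t|\big),\qquad
\lambda^2\lesssim\theta,\label{A3}\\
|w|+\rho|\nabla w|\lesssim\Theta\jb r^{-3/2},\qquad
|g|\lesssim\|\e(t)/\psi\|_{L^\infty}\Theta\psi\qquad(t\ge\tfrac14),\label{A4}\\
|(\pa_t-\As)F|\lesssim\delta^2\jb r^{1/2}\qquad(t\ge\tfrac12).\label{A5}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{A1} and \eqref{A2} follow from Lemma \ref{ode},
\eqref{B2}, \eqref{B3} and \eqref{P3}.

\step1{The scale} Let $\varrho=\max(\lambda(t),\lambda(t'))$. By \eqref{IQ} and
\eqref{A1}, $I=2\varrho^2H(\lambda^2/\varrho^2)+O(\theta\varrho^2)$ at both times.
By \eqref{Iid}, $|\pa_tI|\lesssim\theta$. Since $H'\ge\ln2-\frac12>0$ on $(0,1]$,
\[
|\lambda^2(t')-\lambda^2(t)|\lesssim\theta(\varrho^2+|t'-t|).
\]
As $\varrho^2\le\lambda^2(t)+|\lambda^2(t')-\lambda^2(t)|$ and $\theta$ is small,
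the first bound in \eqref{A3} follows. Taking $t=0$ gives the second.

\step2{The gradient of $w$} By \eqref{B2} and \eqref{A1}, at all times
$|w|\lesssim\Theta\jb r^{-3/2}$ and $|m|/r\lesssim1/\rho$. Let $t\ge\frac14$ and
consider the backward cylinder of radius $\rho(t,x)/2$ at $(t,x)$. On it,
$\lambda^2$ varies by $O(\sqrt\delta\rho^2(t,x))$, by \eqref{A3}. So $\rho$,
$\Theta$ and $\jb r$ are comparable there to their values at $(t,x)$. Applying
\eqref{grad} to \eqref{eqw} gives the bound on $\nabla w$. The bound on $g$ follows
from \eqref{P3}, because $\min(\sqrt r,1)\rho^{-1}\jb r^{-3/2}\lesssim\psi$.

\step3{The forcing of $F$} Apply \eqref{grad} to \eqref{eqe} on cylinders of radius
$\min(r,1)/2$. This gives $\min(r,1)|\nabla\e|\lesssim\delta\psi$ for
$t\ge\frac12$. The formula for $\pa_rN$ and \eqref{P3} then give
$|r\pa_rN|\lesssim\delta^2\jb r^{1/2}$, and \eqref{A5} follows from \eqref{eqF}.
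\end{proof}

\section{Control of the solution in the bootstrap regime}\label{sec:control}

\subsection{A maximum principle for the nonradial part}

\begin{lemma}\label{nonrad}
There is an absolute constant $\Lambda>0$ such that, for $\delta$ small and under
the hypotheses of Lemma \ref{apriori}, the function
$e^{-\Lambda t}\|\e(t)/\psi\|_{L^\infty}$ has the same supremum on $[0,t_1]$ as on
$[0,1]$.
\end{lemma}

\begin{proof}
The function $e^{-\Lambda t}|\e|/\psi$ is continuous and vanishes at $x=0$. It
tends to $0$ uniformly as $r\to\infty$, since $w$ is bounded in $\Cc_{7/4}$. If
the conclusion fails, it therefore attains a positive maximum at some $(t_*,x_*)$
with $t_*>1$ and $x_*\ne0$.

\step1{The maximum lies in the core} We claim that $|x_*|\lesssim\lambda(t_*)$.
We have $r\psi'/\psi\le-\frac12$ and $r^2\Delta\psi/\psi=\frac14+O(r)$. Moreover
$m\ge2$ for $\lambda\le r\le1$, and $|m|\lesssim\sqrt r$ for $r\ge1$. Hence
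\[
\Big(\Delta+\frac mr\pa_r\Big)\psi\le\Big(C-\frac1{2r^2}\Big)\psi
\qquad\text{for }r\ge\lambda .
\]
At $(t_*,x_*)$ a multiple of $e^{\Lambda t}\psi$ touches $\e$ or $-\e$ from above.
If $r=|x_*|\ge\lambda$, then \eqref{eqe} and \eqref{A4} give
\[
\Lambda+\frac1{2r^2}\le C_1\Big(1+\frac{\lambda^2}{r^4}+\frac{\sqrt\delta}{r^2}\Big),
\]
with $C_1$ independent of $\Lambda$. Choose $\Lambda=C_1$. For $\delta$ small we
get $r^2\le4C_1\lambda^2$.

\step2{Compactness} Suppose that the lemma fails for a sequence of solutions with
$\delta_j\to0$. For the $j$-th solution let $\lambda_j=\lambda(t_*)$ and
$a_j=|\e(t_*,x_*)|/\psi(|x_*|)$, and set
\[
w_j(t,y)=\lambda_j^2\,w(t_*+\lambda_j^2t,\lambda_jy),\qquad
q_j(t,y)=a_j^{-1}\lambda_j^{1/2}\,\e(t_*+\lambda_j^2t,\lambda_jy)
\]
for $-1/(2\lambda_j^2)\le t\le0$. By \eqref{A3}, $\lambda_j\to0$ and
$\lambda(t_*+\lambda_j^2t)/\lambda_j\to1$ locally uniformly. So $w_j\to U$ for
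$y\ne0$, by \eqref{A1}. On compact sets, $w_j$ and the coefficients of the rescaled
equation \eqref{eqw} are bounded. Lemma \ref{interior} with $p>4$ then shows that
$w_j\to U$ and $\nabla w_j\to\nabla U$ locally uniformly.

By maximality $|q_j|\le|y|^{-1/2}$. By Step 1, $|q_j(0,y_j)|\gtrsim1$ at the
bounded points $y_j=x_*/\lambda_j$. If $m_j$ is the partial mass of $w_j$, then
\[
\pa_tq_j-\Delta q_j-\frac{m_j}{|y|^2}\,y\cdot\nabla q_j
=\big[(w_j+\bar w_j)q_j-V_{q_j}\cdot\nabla w_j\big]^\perp .
\]
Both $q_j$ and the right-hand side are bounded in $L^3_{\rm loc}$. By Lemma
\ref{interior}, a subsequence converges weakly in $W^{2,1}_{3,\rm loc}$ and locally
uniformly on $(-\infty,0]\times\R^2$. Its limit $q$ is not zero. Dominated
convergence in \eqref{P1} gives $V_{q_j}\to V_q$. Thus $q$ solves \eqref{lin} with
$\bar q=0$ and $|q|\le|y|^{-1/2}$, contradicting Proposition \ref{liouville}.
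\end{proof}

\subsection{Proof of Proposition \ref{trap}}\label{sec:prooftrap}
Assume that the solution is trapped on $[0,t_1]$, where $1\le t_1<\min(T,6)$.

\step1{Improving the bounds} Lemma \ref{nonrad} and \eqref{init} give
$|\e|\lesssim\delta^2\psi$. Since $\As\jb r\lesssim1$, the bounds \eqref{A5} and
\eqref{init} allow us to compare $\pm F$ with $10\delta e^{Ct}\jb r$ on $[1,t_1]$.
Hence $|F|\lesssim\delta\jb r$ on $[0,t_1]$, and Lemma \ref{apriori} holds with
$\theta=C\delta$. In particular $\lambda^2\lesssim\delta$, and $|n|+|w|\lesssim\delta$
on the circle $r=1$.

For $r\ge1$, \eqref{eqw} is a linear equation for $w$ whose drift and potential $w$
are $O(1)$. Comparison with $C\delta e^{Ct}r^{-3/2}$, using \eqref{data}, gives
$|w|\lesssim\delta r^{-3/2}$ there. Together with \eqref{A1} this proves \eqref{T2}.

For $r\ge\delta^{1/3}\lambda$, \eqref{T3} follows from \eqref{T2}. It extends to
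$r\le\delta^{1/3}\lambda$, because $|\nabla(w-U_\lambda)|\lesssim\lambda^{-3}$ by
\eqref{A4}. Thus \eqref{B1}--\eqref{B3} all hold at $t_1$ with better constants.
By continuity, the solution is trapped on $[0,\min(T,6))$.

\step2{Blowup} By \eqref{data}, \eqref{GQ} and the choice of $\mu$,
\[
G(0,6)=48\delta-40\delta+O(\kappa\delta)\ge7\delta .
\]
By \eqref{A2}, $R\ge-C\delta^2$ and $|G|\lesssim s$ for $s\le6$. If $T>6$, then
\eqref{Gid} gives $G(t,6-t)\ge6\delta$ for all $t<6$, which is absurd as $t\to6$.
So $T\le6$.

By \eqref{A4}, $\|u(t)\|_{3/2}\lesssim\lambda^{-2}$. Lemma \ref{cauchy} therefore
forces $\lambda\to0$ as $t\to T$. Letting $t'\to T$ in \eqref{A3}, with
$\theta=C\delta$, gives $\lambda^2\lesssim\delta(T-t)$. \qed

\section{The blowup law}\label{sec:law}

\subsection{Parabolic variables}
Fix $u_0\in\Oc$. Now that $T$ is known, set
\[
\sigma=T-t,\quad\tau=-\ln\sigma,\quad\zeta=\frac r{\sqrt\sigma},\quad
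b=\frac{\lambda^2}\sigma,\quad
B=(\pa_sG)(t,\sigma)=\frac14\int_0^\infty n\,\zeta^3e^{-\frac{\zeta^2}4}d\zeta .
\]
We view $b$ and $B$ as functions of $\tau\ge\tau_0=-\ln T$. The \emph{envelope} of
a bounded function $f$ is
\[
f^\sharp(\tau)=\sup_{\tau'\ge\tau_0}e^{-|\tau-\tau'|/4}|f(\tau')| .
\]
It is the smallest majorant of $|f|$ that satisfies
$f^\sharp(\tau')\le e^{|\tau-\tau'|/4}f^\sharp(\tau)$ for all $\tau,\tau'$. Let
\[
\omega=\Big(\sup_r\frac{|F|}{\jb\zeta}\Big)^\sharp,\qquad L=\ln\frac1\omega .
\]
By \eqref{T1} and $F(0,1)\ge7\delta$,
\begin{equation}\label{om}
\delta\sigma^{1/4}\lesssim\omega\lesssim\delta,\qquad\frac1L\lesssim\kappa,\qquad
\frac\omega L(\tau')\le e^{|\tau-\tau'|/2}\,\frac\omega L(\tau).
\end{equation}
The last inequality uses $L\ge1$ and $|L(\tau')-L(\tau)|\le|\tau-\tau'|/4$.
Furthermore
\begin{equation}\label{close}
|m-Q_\lambda|+r^2|w-U_\lambda|\lesssim\omega\jb\zeta\qquad\text{for all }r .
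\end{equation}
Indeed, $\delta r\lesssim\omega\zeta$ by \eqref{om}. So \eqref{close} follows from
\eqref{T2} for $r\ge1$, and from Lemma \ref{ode}, \eqref{B3} and $b\le1$ for $r\le1$.

\begin{lemma}[Expansion of the moments]\label{moments}
Let $0<s\le\sigma$ and $a=\lambda^2/s$. Then
\begin{align}
G(t,s)/s&=-2a\big(\ln(4/a)-\gamma\big)+O(\omega+a^{3/2})&&(a\le1),\label{Gexp}\\
s^k\pa_s^kR(t,s)&=2(-1)^kk!\,a+O\big((a+\omega)^{3/2}\big)&&(k=0,1,2).\label{Rexp}
\end{align}
Moreover
\begin{equation}\label{bB}
b\lesssim\frac\omega L,\qquad B_\tau=-2b+O(\omega^{3/2}),\qquad
\frac{G(t,\sigma)}\sigma=-2\int_0^1b(\tau-\ln\xi)\,d\xi+O(\omega^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{close}, $n=Q_\lambda-4+O(\omega\jb{r/\sqrt s})$. With \eqref{GQ} this
gives \eqref{Gexp}. Next, $s^{k+1}\pa_s^k(s^{-1}e^{-r^2/4s})$ is a polynomial in
$r^2/s$ times $e^{-r^2/4s}$, and it equals $(-1)^kk!+O(r/\sqrt s)$. Since
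\[
\int_0^\infty(4-Q_\lambda)^2r\,dr=8\lambda^2,\qquad
\int_0^\infty(4-Q_\lambda)^2r^2dr\lesssim\lambda^3,
\]
the term $(4-Q_\lambda)^2$ contributes $2(-1)^kk!\,a+O(a^{3/2})$ to \eqref{Rexp}.
The rest of $n^2$ contributes $O(\omega\sqrt a+\omega^2)$, by Cauchy-Schwarz. The
term $N$ contributes $O(\delta^2s)=O(\omega^2)$. This proves \eqref{Rexp}.

Since $|G(t,\sigma)|\lesssim\sigma\to0$, identity \eqref{Gid} gives
\begin{equation}\label{future}
G(t,\sigma)=-\int_t^TR(t',T-t')\,dt',\qquad B_\tau=\sigma\,(\pa_sR)(t,\sigma).
\end{equation}
By \eqref{Rexp}, $|G(t,\sigma)|/\sigma\lesssim(b^\sharp+\omega)\int_0^1\xi^{-1/4}d\xi$.
Comparing with \eqref{Gexp} yields $b\ln(1/b)\lesssim b^\sharp+\omega$. As
$b\lesssim\delta$, this implies $b^\sharp\lesssim\kappa(b^\sharp+\omega)$, hence
$b^\sharp\le\omega$. Therefore $bL\le b\ln(1/b)\lesssim\omega$. The other two
claims in \eqref{bB} now follow from \eqref{future} and \eqref{Rexp}.
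\end{proof}

\subsection{Control of the remainder by the excess mass}

\begin{lemma}\label{harnack}
We have $B>0$ and $B\sim\omega$ on $[\tau_0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{close} and \eqref{bB}, $|B|\lesssim\omega$. By \eqref{data},
$B(\tau_0)=8\delta+O(\kappa\delta)$, so $B^\sharp\gtrsim\delta\sigma^{1/4}$. In
Steps 1 and 2 we fix a time $t_1<T$, and the index $1$ denotes values at that time.

\step1{Outer barrier} We claim that
\begin{equation}\label{outer}
r^2|w|\lesssim\kappa\omega\,(\zeta^{-2}+\zeta^{1/2}).
\end{equation}
For $\zeta^2\le\kappa$ this follows from \eqref{close}, because
$r^2U_\lambda\le8b\zeta^{-2}$ and $b\lesssim\kappa\omega$. In the region
$\zeta^2\ge\kappa$ we use
\[
Z=e^t\,r^{-4}(\sigma+r^2)^{5/4},\qquad
r^2Z\sim\sigma^{1/4}(\zeta^{-2}+\zeta^{1/2}).
\]
A direct computation gives $|\nabla Z|\lesssim Z/r$ and
\[
\frac1Z\Big(\pa_t-\Delta-\frac4r\pa_r\Big)Z
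=1+\frac5{4(\sigma+r^2)}\Big(3-\frac{r^2}{\sigma+r^2}\Big)\ge1+\frac\kappa{r^2}.
\]
In this region $b\zeta^{-2}\lesssim\delta$. So \eqref{T2} and \eqref{A2} give
\[
\frac{|n|}{r^2}+\frac{|V_\e|}r+|w|\lesssim\delta\Big(1+\frac1{r^2}\Big).
\]
Since $\delta\ll\kappa$, the function $Z$ is a supersolution of \eqref{eqw}, viewed
as a linear equation with potential $w$. On $\zeta^2=\kappa$ and for $t\le t_1$ we
have $r^2|w|\lesssim\omega\le\omega_1(\sigma/\sigma_1)^{1/4}$, that is,
$|w|\lesssim\kappa\omega_1\sigma_1^{-1/4}Z$. The last bound also holds at $t=0$, by
\eqref{data} and \eqref{om}. By comparison it holds at $t_1$, which is \eqref{outer}.

We integrate $r\pa_rn=r^2\bar w$ from $\zeta=1$ and use
$\frac14\int_0^\infty\zeta^3e^{-\zeta^2/4}d\zeta=2$. This gives
$|n-B/2|\lesssim\kappa\omega(\zeta^{-2}+\zeta^{1/2})$. From the definition of $F$,
\begin{equation}\label{Fout}
|F|\lesssim(|B|+\kappa\omega)\,\zeta\qquad\text{for }\zeta\ge1 .
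\end{equation}

\step2{Inner barrier} We claim that $|F|\lesssim B^\sharp+\kappa\omega$ for
$\zeta\le1$. For $t\le1$ this follows from \eqref{init}. In the region $t\ge1$,
$\zeta\le1$ we use
\[
Y=\sigma^{1/4}\big(2-\zeta^2+\varphi(m)\big),\qquad
\varphi(m)=-\tfrac1{250}\big(\tfrac{15}4-m\big)_+^3 .
\]
There $m\ge-1$, so $-\frac12\le\varphi\le0$ and $Y\sim\sigma^{1/4}$. The function
$\varphi$ is $C^2$, nondecreasing and concave. By \eqref{eqF},
\begin{align*}
\sigma^{3/4}(\pa_t-\As)Y
&=2m-4-\frac{2+\varphi+3\zeta^2}4+\sigma\varphi'(m)(2\bar w+N)
-\sigma\varphi''(m)(\pa_rm)^2\\
&\ge2m-\frac{21}4+\sigma\varphi'(m)(2\bar w+N).
\end{align*}
Where $\varphi'(m)\ne0$ we have $r\le4\lambda$ by \eqref{T2}, and then
$\sigma(2\bar w+N)\gtrsim1/b\gtrsim1/\delta$ by \eqref{T3}. So the last term is
always nonnegative, and it is $\gtrsim1/\delta$ where $m\le\frac72$. In all cases
the right-hand side is at least $1$.

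Let $A=\sigma_1^{-1/4}(B^\sharp+\kappa\omega)(\tau_1)\gtrsim\delta$. For
$1\le t\le t_1$, the bound $|F|\lesssim AY$ holds at $r=0$, and on $\zeta=1$ by
\eqref{Fout}. It holds at $t=1$ by \eqref{init}. The forcing \eqref{A5} is
$O(\delta^2)$. By comparison, $|F|\lesssim AY$ up to time $t_1$, which proves the claim.

\step3{Absorption} Steps 1 and 2 give $\omega\lesssim B^\sharp+\kappa\omega$, by
minimality of the envelope. By \eqref{bB}, $|B_\tau|\lesssim\kappa\omega$. Hence
$|B(\tau')-B(\tau)|\lesssim\kappa\omega(\tau)e^{|\tau-\tau'|/4}$, and so
$B^\sharp\le|B|+C\kappa\omega$. For $\delta$ small we conclude that
$\omega\lesssim|B|$. In particular $B$ never vanishes, and it is positive at $\tau_0$.
\end{proof}

\subsection{The equation for the scale}

\begin{lemma}\label{nonlocal}
Let $t\ge1$ and $\vartheta=L(\tau)^{-2}$. Then
\begin{equation}\label{NL}
\frac B2=b\Big(\ln\frac{4\vartheta}b-\gamma\Big)-\int_0^1b(\tau-\ln\xi)\,d\xi
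+\int_1^{T/\sigma}\frac{b(\tau-\ln\xi)}{\xi(\xi-1+\vartheta)}\,d\xi
+O\Big(\frac\omega{L^2}+\frac{\omega\sqrt\sigma}L\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and let $h=(1-\vartheta)\sigma$. Primes denote values at a time
$t'\in[0,t]$. For a function $f(t',s)$ set
\[
\Dc f(t')=f(t',\sigma'-h)-f(t',\sigma')+h\,\pa_sf(t',\sigma')
=\int_{\sigma'-h}^{\sigma'}(s-\sigma'+h)\,\pa_s^2f(t',s)\,ds .
\]
By \eqref{Gid},
\begin{equation}\label{DG}
\Dc G(t)=\Dc G(0)+\int_0^t\Dc R(t')\,dt' .
\end{equation}

\noindent\emph{- The left-hand side.} We use \eqref{Gexp} with $s=\vartheta\sigma$,
for which $a=bL^2\le1$. With \eqref{bB} and $B\lesssim\omega$ we get
\[
\frac{\Dc G(t)}\sigma=-2b\Big(\ln\frac{4\vartheta}b-\gamma\Big)
+2\int_0^1b(\tau-\ln\xi)\,d\xi+B+O\Big(\frac\omega{L^2}\Big).
\]

\noindent\emph{- The initial term.} The constant $4\delta$ in \eqref{data}
contributes to $G(0,s)$ a linear function of $s$. The rest of $n(0,r)$ is
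$O(\mu^2r^{-2}+\delta^2\sqrt r)$. Hence $|\pa_s^2G(0,s)|\lesssim\kappa\delta$ for
$1\le s\le6$. Now $T-h\ge1$ and $\kappa\delta\sim(\omega/L)(\tau_0)$. By \eqref{om},
\[
|\Dc G(0)|/\sigma\lesssim\kappa\delta\sigma\lesssim\omega\sqrt\sigma/L .
\]

\noindent\emph{- The source term.} For $s\in[\sigma'-h,\sigma']$ we have
$s\ge\vartheta\sigma'$. So \eqref{Rexp} gives
$\pa_s^2R(t',s)=4\sigma's^{-3}\big(b'+O(L\,\omega'^{\,3/2})\big)$, where
$L=L(\tau)$. Therefore
\[
\Dc R(t')=\big(b'+O(L\,\omega'^{\,3/2})\big)\frac{2h^2}{\sigma'(\sigma'-h)} .
\]
Substitute $\sigma'=\xi\sigma$. By \eqref{om} and \eqref{bB},
\begin{equation}\label{tails}
b(\tau-\ln\xi)\lesssim\frac\omega L\max(\xi,\xi^{-1})^{1/2},\qquad
\int_1^\infty\frac{\xi^{1/2}\,d\xi}{\xi(\xi-1+\vartheta)}\lesssim\ln L ,
\end{equation}
and $\omega'^{\,3/2}\le\omega^{3/2}\xi^{1/2}$ for $\xi\ge1$. Thus
$\sigma^{-1}\int_0^t\Dc R$ is twice the last integral in \eqref{NL}, up to an error
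$O\big((L\omega^{3/2}+\vartheta\omega/L)\ln L\big)=O(\omega/L^2)$. Inserting the
three estimates in \eqref{DG} gives \eqref{NL}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The set $\Oc$ contains $(1+\delta)U_\mu$, and it is open because $\Ec$ embeds in
$\Cc_{3/2}$. Proposition \ref{trap} gives finite time blowup. Since
$|\dot x^*|\lesssim\delta$, the point $x^*(t)$ converges.

\step1{A first approximation of the law} By \eqref{tails}, the integrals in
\eqref{NL} are $O(\omega\ln L/L)$. Since $B\sim\omega$ and $b\lesssim\omega/L$, we
get $2b\ln(1/b)=B\,(1+O(\ln L/L))$ for $t\ge1$. Taking logarithms gives
$\ln(1/b)=L+O(\ln L)$. Define the $C^1$ function $K(\tau)>1$ and the ratio $\beta$ by
\[
B=2c_0Ke^{-K},\qquad\beta=\frac{2bK}B=\frac{b\,e^K}{c_0},\qquad c_0=4e^{-\gamma-1}.
\]
Then $K=L+O(\ln L)$. The estimates just obtained and \eqref{bB} give, for $t\ge1$,
\begin{equation}\label{K}
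\beta=1+O\Big(\frac{\ln K}K\Big),\qquad
(K-1)K_\tau=-\frac{KB_\tau}B=\beta+O(e^{-K/4}).
\end{equation}
Hence $K\to\infty$, $\omega\to0$, $K/\sqrt{2\tau}\to1$ and $|K_\tau|\lesssim1/K$.
Also $b\sim\omega/L\gtrsim\omega^2\gtrsim\delta^2\sqrt\sigma$, so that
\begin{equation}\label{unif}
T-t\lesssim(\lambda(t)/\delta)^{4/3}\qquad
\text{for all }u_0\in\Oc\text{ and }1\le t<T .
\end{equation}

\step2{The precise law} In this step $\tau$ is large and constants may depend on
$\delta$. By \eqref{K},
\[
b(\tau-\ln\xi)=b(\tau)\Big(1+O\Big(\frac{\ln K}K\Big)\Big)
\qquad\text{for }K^{-2}\le\xi\le K^2 .
\]
By \eqref{tails}, the other values of $\xi$ contribute $O(b/K)$ to \eqref{NL}. The
error term in \eqref{NL} is also $O(b/K)$. Since
$\int_1^\infty\frac{d\xi}{\xi(\xi-1+\vartheta)}=\frac{\ln(1/\vartheta)}{1-\vartheta}$,
the terms in $\ln\vartheta$ cancel, and we obtain
\[
\frac B{2b}=\ln\frac4b-\gamma-1+O\Big(\frac{\ln^2K}K\Big),\qquad\text{that is,}\qquad
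\frac K\beta=K-\ln\beta+O\Big(\frac{\ln^2K}K\Big).
\]
As $\ln\beta=O(\ln K/K)$, it follows that $\beta=1+O(K^{-2}\ln^2K)$. Then \eqref{K}
becomes $(K-1)K_\tau=1+O(\tau^{-1}\ln^2\tau)$, whence $(K-1)^2=2\tau+O(\ln^3\tau)$.
Finally,
\[
\frac{\lambda^2}{T-t}=c_0\beta e^{-K}
=4e^{-2-\gamma}e^{-\sqrt{2\tau}}\Big(1+O\Big(\frac{\ln^3\tau}{\sqrt\tau}\Big)\Big),
\]
which is \eqref{law}.

\step3{The profile} Let $\tilde u(t,y)=\lambda^2w(t,\lambda y)-U(y)$. By
\eqref{close}, $|y|^2|\tilde u|\lesssim\omega\jb y$, so $\tilde u(t,y)\to0$ for
$y\ne0$. Lemma \ref{interior}, applied on the cylinders used for \eqref{A4}, shows
that $\tilde u(t)$ is precompact in $C^1_{\rm loc}$ as $t\to T$. So $\tilde u\to0$
in $C^1_{\rm loc}$. For $|y|\le2/\lambda$, \eqref{A4} gives
$|\tilde u|+\jb y|\nabla\tilde u|\lesssim\jb y^{-2}$. The integral over this region
tends to $0$ by dominated convergence.

The integral over $|y|\ge2/\lambda$ is
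$\lesssim\lambda^2\big(1+\int_{r\ge2}(w^2+r^2|\nabla w|^2)\,dx\big)$. We show that
the last integral stays bounded. For $w^2$ this follows from \eqref{B2}. Let $\chi$
be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$, and let $v=\chi w$. By
\eqref{eqw}, \eqref{A2} and \eqref{A4}, we have
$|\pa_tv-\Delta v|\lesssim|\nabla v|+\jb x^{-3}$ for $t\ge1$. The quantity
$E(t)=\|\jb x\nabla v(t)\|_{L^2}$ is locally bounded by Lemma \ref{cauchy}, and
Duhamel's formula gives
\[
E(t)\lesssim E(1)+\int_1^t(t-t')^{-1/2}\big(E(t')+1\big)\,dt' .
\]
By Gronwall's lemma, $E$ is bounded on $[1,T)$.

\step4{Continuity} Let $v_0\to u_0$ in $\Oc$, and fix $t\in[1,T(u_0))$. By Lemma
\ref{cauchy}, eventually $T(v_0)>t$, and the parameters $\lambda(t)$ and $x^*(t)$
of $v$ converge to those of $u$. Apply \eqref{unif} and $|\dot x^*|\lesssim1$ to
both solutions. With $\lambda$ the scale of $u$, this gives
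\[
\limsup_{v_0\to u_0}\big(|T(v_0)-T(u_0)|+|X(v_0)-X(u_0)|\big)
\lesssim(\lambda(t)/\delta)^{4/3}.
\]
Letting $t\to T(u_0)$ ends the proof. \qed

\appendix
\section{Some standard estimates}\label{app}

\noindent\textbf{The Poisson field.} We have
$\big|\frac{x-y}{|x-y|^2}+\frac y{|y|^2}\big|=\frac{|x|}{|x-y||y|}$. If
$|f|\le r^{-1/2}$, the following integral therefore converges absolutely, and by
scaling
\begin{equation}\label{P1}
V_f(x)=-\frac1{2\pi}\int\Big(\frac{x-y}{|x-y|^2}+\frac y{|y|^2}\Big)f(y)\,dy
=O(\sqrt r).
\end{equation}
Since $\psi\in L^{3/2}\cap L^3$, H\"older's inequality and \eqref{P1} give
\begin{equation}\label{P3}
|f|\le\psi\quad\Longrightarrow\quad|\nabla\Phi_f|\lesssim1,\qquad
|V_f|\lesssim\min(\sqrt r,1).
\end{equation}
Splitting the convolution at $|x-y|=\jb x/2$ gives
\begin{equation}\label{P2}
|\nabla\Phi_f|\lesssim\|f\|_{5/2}\,\jb r^{-1},\qquad\text{and}\qquad
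|\Phi_f|\lesssim\|f\|_{5/2}\quad\text{if }\int f=0 .
\end{equation}
For the second bound, first replace the kernel $\ln|x-y|$ by $\ln(|x-y|/\jb x)$.

\medskip\noindent\textbf{Parabolic regularity.} Let
$P_\varrho=(t_0-\varrho^2,t_0]\times B(x_0,\varrho)$ be the backward cylinder of
radius $\varrho$. We use the interior $L^p$ estimate and the parabolic Sobolev
embedding, see \cite[Chapter VII]{Li} and \cite[Chapters II and IV]{LSU}.

\begin{lemma}\label{interior}
Let $2<p<\infty$ and $\pa_tv=\Delta v+\mathbf a\cdot\nabla v+cv+f$ in $P_1$, with
$|\mathbf a|+|c|\le C_0$. Then
\[
\|v\|_{W^{2,1}_p(P_{1/2})}\le C(p,C_0)\big(\|v\|_{L^p(P_1)}+\|f\|_{L^p(P_1)}\big).
\]
The left-hand side controls a H\"older norm of $v$, and of $\nabla v$ if $p>4$. By
scaling, if the equation holds in $P_\varrho$ with
$\varrho|\mathbf a|+\varrho^2|c|\lesssim1$, then
\begin{equation}\label{grad}
\varrho\,|\nabla v(t_0,x_0)|\lesssim\sup_{P_\varrho}\big(|v|+\varrho^2|f|\big).
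\end{equation}
\end{lemma}

\noindent\textbf{The Cauchy problem.} The Sobolev inequality on dyadic annuli gives
$\|f\|_{7/4}\lesssim\|f\|_\Ec$.

\begin{lemma}\label{cauchy}
For $u_0\in\Ec\cap L^1$, equation \eqref{KS} has a unique maximal solution
$u\in C([0,T),\Cc_{3/2})$. It is smooth for $t>0$. Mass, positivity and radial
symmetry are preserved. Moreover:
\begin{itemize}
\item[(i)] On compact subsets of $[0,T)$, $u$ and $\sqrt t\,\nabla u$ are bounded in
$\Cc_{7/4}$, and $\jb x\nabla u$ is bounded in $L^2$.
\item[(ii)] If $T<\infty$, then $\|u(t)\|_{3/2}\to\infty$ as $t\to T$, and
$\nabla\Phi_u$ is unbounded on $[0,T)\times\R^2$.
\item[(iii)] Problem \eqref{frame} has a unique solution. If $t_1<T(u_0)$, then
$T>t_1$ for data close to $u_0$ in $\Cc_{3/2}$, and
$(x^*,w)\in C([0,t_1],\R^2\times\Cc_{3/2})$ depends continuously on the datum for
that norm.
\end{itemize}
\end{lemma}

\begin{proof}
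We recall the usual argument. We have $\|\nabla\Phi_f\|_{L^\infty}\lesssim\|f\|_{3/2}$.
For $t\le6$, the operator $\nabla^ke^{t\Delta}$ has norm $O(t^{-k/2})$ on $\Cc_a$,
on $L^1$ and on $L^2(\jb x^2dx)$. So Duhamel's formula defines a contraction in
$C([0,t_0],\Cc_{3/2})$, with $t_0$ depending only on $\|u_0\|_{3/2}$. This gives
existence, uniqueness, Lipschitz dependence on the datum and the first part of (ii).
Smoothness follows by iteration, and positivity from the maximum principle.

As long as $\nabla\Phi_u$ is bounded, \eqref{KS} is a linear equation with bounded
drift. Gronwall's lemma then propagates the norms of $u$ in $\Cc_a$ and $L^1$, which
completes (ii). Writing the nonlinearity as $u^2-\nabla\Phi_u\cdot\nabla u$ gives the
gradient bounds in (i) in the same way. Finally,
$\|\nabla^2\Phi_u\|_{L^\infty}\lesssim\|\nabla u\|_{3/2}$ is locally integrable in
time, so the Cauchy-Lipschitz theorem applies to \eqref{frame}. Translations act
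continuously on elements of $\Cc_{7/4}$ for the norm $\|\cdot\|_{3/2}$, and (iii)
follows.
\end{proof}

\end{document}
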